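# The sharp finiteness principle for distance functions on manifolds with Hölder continuous curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assouline proved that twelve-point samples detect whether a sufficiently small function on an interval is the distance from a point to a unit-speed geodesic on a surface with Hölder continuous curvature. He left the optimal number of points open. We prove that it is five, and that the optimal smallness threshold is $\pi/2$. We also extend the principle to every dimension and to arbitrary subsets of the line of diameter less than $\pi$.

## 1. Introduction

Fix $0<\alpha\le1$. For $n\ge2$ and $H>0$, let $\mathcal M_n(H)$ be the class of complete connected $n$-manifolds with a $C^2$ Riemannian metric such that
$$|\sec|\le H,\qquad \operatorname{inj}\ge\pi/\sqrt H,\qquad |\sec\Pi(s)-\sec\Pi(t)|\le H^{1+\alpha/2}|s-t|^\alpha .$$
The last condition is required for every parallel field of planes $\Pi$ along a unit-speed geodesic. For $n=2$ these are the "$C^{2,\alpha}$ surfaces with constant $H$" of [1].

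Let $E\subset\mathbb R$. A function $\rho$ on $E$ is **$(n,H)$-realizable** if $\rho(t)=d(p,\gamma(t))$ on $E$ for some $M\in\mathcal M_n(H)$, some $p\in M$ and some unit-speed geodesic $\gamma$. Taking the product with $\mathbb R^{n-2}$ shows that $(2,H)$-realizable functions are $(n,H)$-realizable.

### Previous results

To my knowledge, the best previous result is the following.

**Theorem (Assouline [1]).** *There are universal constants $c,C>0$ with the following property. Let $I$ be a bounded open interval and let $\rho:I\to(0,c]$. If every restriction of $\rho$ to at most 12 points is $(2,1)$-realizable, then $\rho$ is $(2,C)$-realizable.*

Assouline notes that at least four points are needed and leaves the sharp number open [1, Remark 1.1]. In related work, Fefferman, Ivanov, Kurylev, Lassas and Narayanan [2] study approximate interpolation of metric spaces by manifolds. Eilat [3] compares the quantitative notions of a $C^{2,\alpha}$ surface.

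### New results

**Theorem 1.** *For each $n\ge2$ there is a constant $C_n$, independent of $\alpha$, with the following property. Let $E\subset\mathbb R$ be an interval, or an arbitrary set of diameter less than $\pi$. Let $\rho:E\to(0,\pi/2]$. If every restriction of $\rho$ to at most five points is $(n,1)$-realizable, then $\rho$ is $(2,C_n)$-realizable, and hence $(n,C_n)$-realizable.*

**Theorem 2.** *Let $n\ge2$ and $H>0$. Suppose that either*

*(a) $k=4$ and $R>0$, or*

*(b) $k$ is any positive integer and $R>\pi/2$.*

*Then there are a bounded open interval $I$ and a function $\rho:I\to(0,R]$ that is not $(n,H)$-realizable, although all its restrictions to at most $k$ points are $(2,1)$-realizable.*

Thus, in every dimension, **the $k$-point principle for $(0,R]$-valued functions on intervals holds if and only if $k\ge5$ and $R\le\pi/2$.**

The proof also gives an explicit criterion. For a finite set $S$, write $d_S=\operatorname{diam}S$ and $r_S=\max_S\rho$, and let $f[S]$ be the divided difference of $f$ on $S$. Put
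$$v(t)=\rho(t)^2-t^2 .$$
Let $\mu(s,t)$ be the minimum of the monic quadratic polynomial that agrees with $\rho^2$ at $s$ and $t$. This is the squared height of the Euclidean triangle with base $|s-t|$ and sides $\rho(s),\rho(t)$, when that triangle exists.

For a finite set $E$ and numbers $m>0$, $\Lambda\ge1$, consider the following conditions. Each is labelled by the number of points it involves.

- **(C2)** $\Lambda^{-1}m^2\le\mu(s,t)\le\Lambda m^2$ for consecutive $s,t\in E$.
- **(C3)** $|v[S]|\le\Lambda m^2$ if $\#S=3$.
- **(C4)** $|v[S]|\le\Lambda m^2\big(r_S^{\alpha-1}+(m/r_S)^\alpha d_S^{\alpha-1}\big)$ if $\#S=4$.
- **(C5)** If $\#S=\#S'=4$, the set $U=S\cup S'$ has five points, and $2d_U\le r_U$, then
$$|v[S]-v[S']|\le\Lambda m^2\Big(d_U^\alpha/r_U+(m/r_U)^\alpha\big(d_S^{\alpha-1}+d_{S'}^{\alpha-1}\big)\Big).$$

**Theorem 3.** *Let $E$ be finite, with $\#E\ge3$ and $d_E<\pi$, and let $\rho:E\to(0,\pi/2]$.*

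*(i) If (C2)–(C5) hold, then $\rho$ is a limit of functions realized on smooth surfaces in $\mathcal M_2(H)$, and is $(2,H)$-realizable. Here $H$ depends only on $\Lambda$.*

*(ii) Suppose $\rho$ is $(n,1)$-realizable and not of the form $|t-t_0|$, and that consecutive points of $E$ are at most $\pi/2$ apart. Then (C2)–(C5) hold for some $m>0$, with $\Lambda$ depending only on $n$.*

The main point is that the problem becomes linear in $v$. At distance $r$ from $p$, the function $v''/m^2$ is the sum of a $C^{1,\alpha}$ function and a function with Hölder seminorm $O((m/r)^\alpha)$. Five values of $v$ detect such a splitting.

From [1] we take the idea of building a metric $dr^2+G^2d\theta^2$ by prescribing $G_r/G$ along the curve and then solving for the angle.

## 2. Notation and standard tools

Write $[u]_\alpha$ for the Hölder seminorm and $\|u\|_\alpha=\sup|u|+[u]_\alpha$. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ never depend on $m$. Before §8 they do not depend on $\alpha$ either. For a four-point set $S$, the mean value theorem for divided differences gives
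$$A[S]=A'''(\xi)/6\ \text{ for some }\xi\in\operatorname{conv}S,\qquad |B[S]|\le[B'']_\alpha\, d_S^{\alpha-1}.\tag{1}$$

For a $C^2$ metric, geodesics and parallel transport are $C^1$ in their initial data. The Jacobi equation and the Rauch and Hessian comparison theorems hold, and $d(p,\cdot)^2$ is $C^2$ within the injectivity radius. We also use the following facts.

**(W) Whitney's theorem for jets** [4]. Let $E\subset\mathbb R$ be finite and $k\in\{2,3\}$. Suppose polynomials $L_x$, $x\in E$, of degree at most $k$ satisfy
$$|(L_x-L_y)^{(j)}(x)|\le N|x-y|^{k+\alpha-j}\qquad(0\le j\le k).$$
Then they are the Taylor polynomials of some $F\in C^k(\mathbb R)$ with $[F^{(k)}]_\alpha\le CN$, where $C$ is absolute. (Between consecutive points, pass from one polynomial to the next with a rescaled cutoff.)

**(I) Injectivity radius.** Consider a complete smooth surface with Gauss curvature $K$.

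- If $|K|\le H$ and all unit balls have area at least $a>0$, then $\operatorname{inj}\ge i(H,a)>0$ (Cheeger–Gromov–Taylor [5]).
- If $K\le1$ and there is no geodesic loop shorter than $2\pi$, then $\operatorname{inj}\ge\pi$. The same bound holds on a sphere with $0<K\le1$ (Klingenberg; see [6, Ch. 6]).

**(G) Geodesics in polar coordinates.** In a metric $dr^2+G^2d\theta^2$, suppose a curve $(\rho(t),\phi(t))$ satisfies
$$|\rho'|<1,\qquad \phi'=\sqrt{1-\rho'^2}/G,\qquad \rho''=(G_r/G)(1-\rho'^2).$$
Then it is a unit-speed geodesic. Indeed, its acceleration is orthogonal both to its velocity and to $\partial_r$.

**Lemma 4.** *Let $M_j\in\mathcal M_2(H)$ be smooth, with points $p_j$ and unit-speed geodesics $\gamma_j$. If the functions $d(p_j,\gamma_j(\cdot))$ are bounded at one point, then a subsequence converges pointwise on $\mathbb R$ to a $(2,H)$-realizable function.*

*Proof.* This is Cheeger–Gromov compactness [6, Ch. 11]. The curvature and injectivity bounds give harmonic charts of uniform size, in which the metrics are uniformly elliptic and bounded in $C^{1,\alpha/2}$. In these charts
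$$g^{ab}\partial_a\partial_bg_{kl}=-2Kg_{kl}+\mathcal Q(g,\partial g),$$
where $\mathcal Q$ is quadratic in $\partial g$. Schauder estimates give uniform interior $C^{2,\alpha/2}$ bounds. Hence a subsequence of $(M_j,p_j)$ converges in the pointed $C^2$ topology to a complete surface.

Distances, curvatures and geodesics with convergent initial data all converge. So the curvature bounds pass to the limit, and geodesics of length at most $\pi/\sqrt H$ remain minimizing. Finally, pass to a subsequence along which $\gamma_j'(0)$ converges. ∎

## 3. Necessary conditions

In this section constants depend only on $n$. The following proposition contains Theorem 3(ii).

**Proposition 5.** *Let $\rho=d(p,\gamma(\cdot))$ on $M\in\mathcal M_n(1)$, where $\gamma$ is a unit-speed geodesic. Let $I$ be a compact interval of length less than $\pi$, with $\rho\le\pi/2$ at its endpoints. Then $\rho\le\pi/2$ on $I$, and $y=\cos\rho$ satisfies*
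$$y(u)\sin(t-s)\ge y(s)\sin(t-u)+y(t)\sin(u-s)\qquad(s<u<t\text{ in }I).\tag{2}$$
*Moreover, there is $m\ge0$ such that*
$$\mu(s,t)\sim m^2\qquad(s,t\in I,\ 0<|s-t|\le\pi/2).\tag{3}$$
*If $m=0$, then $\rho=|t-t_0|$ on $I$ for some $t_0$. If $m>0$, then $\rho>0$ on $I$ and (C3)–(C5) hold for subsets of $I$ with $\Lambda\lesssim1$.*

*Proof.* **Step 1: comparison.** Put $r=d(p,\cdot)$. Since $\rho$ is 1-Lipschitz, $\rho<\pi$ on $I$. For $0<r<\pi$ and unit vectors $e\perp\nabla r$,
$$\cot r\le\nabla^2r(e,e)\le\coth r.\tag{4}$$
The lower bound gives $y''+y\le0$. Sturm comparison then gives (2), and hence $y\ge0$ on $I$.

Define
$$P=\rho^2-\big((\rho^2/2)'\big)^2=v-tv'-v'^2/4\ \ge0 .$$
On $(0,\pi/2]$, both $|r\cot r-1|$ and $|r\coth r-1|$ are at most $4r^2/\pi^2$. Together with (4) and the identity $P'=-(\rho^2/2)'v''$, this gives
$$|v''|\le(8/\pi^2)P,\qquad |P'|\le(4/\pi)P.\tag{5}$$
Let $m^2=\max_IP$. Then $P\sim m^2$ on $I$. If $m=0$, then $v$ is affine and $\rho^2=(t-t_0)^2$, and we are done. Assume $m>0$. Then $\rho>0$, and (5) gives (C3).

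To prove (3), let $\ell$ be the affine function agreeing with $v$ at $s$ and $t$. Choose $u\in(s,t)$ with $v'(u)=\ell'$. Since $\mu(s,t)=\ell(u)-u\ell'-\ell'^2/4$, we have $P(u)-\mu(s,t)=(v-\ell)(u)$. One of $s,t$ lies within $\pi/4$ of $u$. Taylor's formula at $u$ and (5) therefore give
$$|P(u)-\mu(s,t)|\le\frac12\Big(\frac\pi4\Big)^2\frac8{\pi^2}\,e\,P(u)=\frac e4P(u).$$
As $e<4$, this proves (3).

**Step 2: the structure of $v''$.** Identify $T_pM$ with $\mathbb R^n$. For $|x|\le2$, identify the tangent space at $\exp_px$ with $\mathbb R^n$ by radial parallel transport. Let $R_x:\wedge^2\mathbb R^n\to\mathfrak{so}(n)$ be the curvature and let $J_x=d_x\exp_p$. Write the connection in the coordinate direction $\xi$ as $\partial_\xi+\Gamma_x(\xi)$.

The Jacobi field $Y(u)=uJ_{ux}\xi$ has $Y(0)=0$ and $Y'(0)=\xi$, and
$$Y''=R_{ux}(x\wedge Y)x,\qquad \Gamma_x(\xi)=\int_0^1R_{ux}(x\wedge Y(u))\,du.\tag{6}$$
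By Rauch's theorem $J$ and $J^{-1}$ are bounded, so $\Gamma$ is bounded.

Let $D=\{|x|\le\pi/2\}$. For nearby $x,z\in D$, the minimizing geodesic from $\exp_px$ to $\exp_pz$ stays in $B_2(p)$. In our frame, parallel transport along it is $\mathrm{Id}+O(|x-z|)$. The Hölder hypothesis and polarization thus give $\|R\|_\alpha\lesssim1$ on $D$. By (6) and Gronwall's inequality, the same bound holds for $J$, $J^{-1}$ and $\Gamma$.

Put
$$N_x=\int_0^1u^2\,R_{ux}\circ\wedge^2J_{ux}\,du,\qquad \mathcal B_x=N_x\circ\wedge^2J_x^{-1}.$$
Then $r\partial_rN_x=R_x\circ\wedge^2J_x-3N_x$. Since $J_{ux}x=x$, we also have
$$(r\partial_rJ_x)\xi=Y'(1)-Y(1)=\int_0^1uY''\,du=N_x(x\wedge\xi)x.\tag{7}$$
Both radial derivatives have bounded Hölder norm and vanish at $0$. Therefore every matrix entry $Q$ of $\mathcal B$ satisfies
$$\|Q\|_\alpha+\|r\partial_rQ\|_\alpha\lesssim1,\qquad |r\partial_rQ|\lesssim r^\alpha\qquad\text{on }D.\tag{8}$$

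The field $X=\nabla(r^2/2)$ is represented by $x$, and $\nabla_{Y(1)}X=Y'(1)$. So (7) says that, for every vector $T$,
$$\nabla_TX=T+\mathcal B_x(x\wedge T)x .$$

Now write $\gamma(t)=\exp_px(t)$, $T=\gamma'$ and $\omega=x\wedge T$. Then $|\omega|^2=P$, $x'=J_x^{-1}T$ and $T'=-\Gamma_x(x')T$. The covariant derivative of $\omega$ along $\gamma$ is $(\mathcal B_x(\omega)x)\wedge T$. Thus $\omega$ solves a linear differential equation whose coefficients have bounded Hölder norm. It follows that $\|\omega\|_\alpha+\|\omega'\|_\alpha\lesssim m$.

Since $\mathcal B_x(\omega)$ is skew,
$$v''=2\langle \mathcal B_x(\omega)x,T\rangle=2\sum_{i<j}\mathcal B_x(\omega)_{ji}\,\omega_{ij}.$$
So $v''/m^2$ is a sum of boundedly many terms of the form
$$c(t)\,Q(x(t)),\qquad\text{with }\|c\|_\alpha+\|c'\|_\alpha\lesssim1\text{ and }Q\text{ as in (8)}.\tag{9}$$
In particular $[v'']_\alpha\lesssim m^2$. By (1), this proves (C4) when $2d_S>r_S$.

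**Step 3: splitting.** Let $I'\subset I$ be an interval containing a point where $\rho=r_0$, with $|I'|\le r_0/2$. On $I'$ we have $\rho\sim r_0$ and $|\rho''|\lesssim1/r_0$. The direction $\theta=x/|x|$ satisfies
$$|\theta'|=|x\wedge x'|/\rho^2=|(\wedge^2J_x^{-1})\omega|/\rho^2\lesssim m/r_0^2 .$$

Fix $t_1\in I'$. For a term in (9), put
$$a_0(t)=Q(\rho(t)\theta(t_1)),\qquad b_0(t)=Q(x(t))-a_0(t).$$
Where $r\sim r_0$, (8) gives $|\partial_rQ|\lesssim r_0^{\alpha-1}$ and $[\partial_rQ]_\alpha\lesssim1/r_0$. Hence $|a_0'|\lesssim r_0^{\alpha-1}$ and $[a_0']_\alpha\lesssim1/r_0$. Moreover,
$$b_0(s)-b_0(t)=Q(\rho(s)\theta(s))-Q(\rho(s)\theta(t))+\int_{\rho(t)}^{\rho(s)}\big(\partial_rQ(u\theta(t))-\partial_rQ(u\theta(t_1))\big)\,du .$$
Its absolute value is
$$\lesssim(m|s-t|/r_0)^\alpha+m^\alpha|s-t|/r_0\lesssim(m|s-t|/r_0)^\alpha .$$
As $b_0(t_1)=0$, we also get $|b_0|\lesssim m^\alpha$.

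Multiplication by $c$ preserves these bounds, since $r_0\lesssim1$. Summing and integrating twice, we obtain $v/m^2=A+B$ on $I'$, with
$$|A'''|\lesssim r_0^{\alpha-1},\qquad[A''']_\alpha\lesssim1/r_0,\qquad[B'']_\alpha\lesssim(m/r_0)^\alpha .$$
Now (1) gives (C5) and the remaining case of (C4). ∎

## 4. A linear five-point lemma

Constants in this section are absolute. The next lemma uses a standard choice of interpolation points; compare Shvartsman [7]. For related trace problems with higher moduli of smoothness, see [8] and its references.

**Lemma 6.** *Let $\Omega(d)$ be $d^\alpha$ or $d^\alpha(d+\varepsilon)$, where $\varepsilon>0$. Let $E$ be finite with $\#E\ge3$. Suppose $|g[S]|\le\Omega(d_S)/d_S$ for all four-point sets $S\subset E$. Then there are polynomials $L_x$ of degree at most two, with $L_x(x)=g(x)$, such that*
$$|(L_x-L_y)^{(j)}(x)|\lesssim|x-y|^{2-j}\,\Omega(|x-y|)\qquad(x,y\in E,\ j=0,1,2).$$

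*Proof.* Let $x'$ be a point of $E\setminus\{x\}$ nearest to $x$. Let $x''$ be the leftmost of the remaining points nearest to $\{x,x'\}$. Let $L_x$ interpolate $g$ on $T_x=\{x,x',x''\}$.

Put $\delta=|x-y|>0$. If $x'=y$ and $y'=x$, then $L_x=L_y$. Otherwise, say $x'\ne y$. Then $T_x$ lies within $2\delta$ of $x$, and consequently $T_y$ lies within $4\delta$ of $y$. So $T_x\cup T_y$ has diameter at most $8\delta$.

Pass from $T_x$ to $T_y$ by exchanging one point at a time. Replacing $\{z_1,z_2,z\}$ by $\{z_1,z_2,z'\}$ changes the interpolant by
$$(z'-z)\,g[\{z_1,z_2,z,z'\}]\,(t-z_1)(t-z_2).$$
The leading coefficient is at most $\Omega(8\delta)\lesssim\Omega(\delta)$ in absolute value. At most three exchanges are needed. ∎

**Lemma 7.** *Let $E\subset[0,1]$ be finite with $\#E\ge4$, and let $\varepsilon>0$. Suppose that $f:E\to\mathbb R$ satisfies*
$$|f[S]|\le1+\varepsilon d_S^{\alpha-1},\qquad|f[S]-f[S']|\le d_{S\cup S'}^\alpha+\varepsilon\big(d_S^{\alpha-1}+d_{S'}^{\alpha-1}\big)$$
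*for all four-point sets $S$, and all four-point sets $S'$ sharing three points with $S$. Then $f=(A+B)|_E$, where $A\in C^3[0,1]$, $B\in C^2[0,1]$, $\|A'''\|_\alpha\lesssim1$ and $[B'']_\alpha\lesssim\varepsilon$.*

*Proof.* **Step 1: arbitrary pairs.** Let $S,S'$ be any four-point sets. In each of them, replace the minimum by $\min(S\cup S')$ and then the maximum by $\max(S\cup S')$. Join the two resulting sets by exchanging middle points. This gives a chain of at most six exchanges within $S\cup S'$, and every set in it has diameter at least $\min(d_S,d_{S'})$. Hence, for all $t$,
$$|f[S]-f[S']|\le e_S(t)+e_{S'}(t),\qquad\text{where } e_S(t)=12\big(d_{S\cup\{t\}}^\alpha+\varepsilon d_S^{\alpha-1}\big).$$

**Step 2: choosing a third derivative.** As in McShane's extension formula, let $p_0=\min_S(f[S]+e_S)$. Then $[p_0]_\alpha\le12$, and $p_0(t)$ lies in every interval $[f[S]-e_S(t),\,f[S]+e_S(t)]$. Each of these intervals meets $[-1,1]$. So each also contains $p(t)=\max(-1,\min(1,p_0(t)))$.

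Choose $A_0$ with $A_0'''=6p$ and put $g=f-A_0$. By (1),
$$|g[S]|\le12\,\Omega(d_S)/d_S,\qquad\text{where }\Omega(d)=d^\alpha(d+\varepsilon).$$
Let $L_x$ be the polynomials that Lemma 6 provides for $g$.

**Step 3: splitting at scale $\varepsilon$.** Let $E'$ be a maximal $\varepsilon$-separated subset of $E$. For $d\ge\varepsilon$ we have $\Omega(d)\le2d^{1+\alpha}$. So (W) with $k=3$ gives a function $A_1$ with $[A_1''']_\alpha\lesssim1$ whose third-order Taylor polynomial at each $x\in E'$ is $L_x$. In particular $A_1'''=0$ on $E'$. Thus $|A_1'''|\lesssim1$ on $[0,1]$, and $|A_1'''|\lesssim\varepsilon^\alpha$ within $2\varepsilon$ of $E'$.

For $x\in E$, let $Z_x$ be $L_x$ minus the second-order Taylor polynomial of $A_1$ at $x$. We claim that, with $\delta=|x-y|$,
$$|(Z_x-Z_y)^{(j)}(x)|\lesssim\varepsilon\,\delta^{2+\alpha-j}\qquad(j=0,1,2).\tag{10}$$
If $\delta\le\varepsilon$, the left side is $\lesssim\delta^{2-j}(\Omega(\delta)+\varepsilon^\alpha\delta)$, which gives (10). Since $Z_y=0$ for $y\in E'$, this case also yields $|Z_x^{(j)}(x)|\lesssim\varepsilon^{3+\alpha-j}$ for every $x\in E$. If $\delta>\varepsilon$, the left side of (10) is therefore
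$$\lesssim\sum_{i=j}^2\varepsilon^{3+\alpha-i}\delta^{i-j}\lesssim\varepsilon\delta^{2+\alpha-j}.$$

By (W) with $k=2$, the function $g-A_1$ on $E$ has an extension $B$ with $[B'']_\alpha\lesssim\varepsilon$. Take $A=A_0+A_1$. ∎

## 5. Extending the data

In §§5–6 we prove Theorem 3(i). Constants depend only on $\Lambda$.

Conditions (C2)–(C5) are invariant under translation of the variable. Fix two consecutive points of $E$, and translate so that their monic quadratic has its minimum at $0$. These two points then lie in $[-\pi/2,\pi/2]$, so $E\subset(-5,5)$.

Put
$$f=v/m^2,\qquad\sigma(t)=|t|+m,\qquad I_0=[-6,6].$$
At the two chosen points $f$ takes the same value, which is $\sim1$. So $|f|\lesssim1$ on $E$, by (C3). By (C2), $m\lesssim\rho\lesssim1$ on $E$. Since $\rho^2=t^2+m^2f$, it follows that $\rho\sim\sigma$ on $E$.

Call a function on $I_0$ **admissible** if it equals $a+b$, where $a\in C^1$ and
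$$\|a\|_\alpha+\|ta'\|_\alpha\lesssim1,\qquad|b|\lesssim m^\alpha,\qquad|b(s)-b(t)|\lesssim\big(m|s-t|/\sigma(t)\big)^\alpha.\tag{11}$$
Call $F\in C^2(I_0)$ **good** if $|F|+|F'|\lesssim1$ and $F''$ is admissible.

Because $m\le\sigma\lesssim1$, admissible functions have bounded Hölder norm. If $\|u\|_\alpha+\|u'\|_\alpha\lesssim1$, then $u$ is admissible, and multiplication by $u$ preserves admissibility. Consequently, multiplication by a function with bounded $C^4$ norm preserves goodness.

**Lemma 8.** *The function $f$ has a good extension.*

*Proof.* For a four-point set $S$ we have $d_S\lesssim r_S$ and $m\lesssim r_S$. So (C4) gives $|f[S]|\lesssim d_S^{\alpha-1}$. By Lemma 6 and (W), $f$ has an extension $F_0$ with $[F_0'']_\alpha\lesssim1$. Our normalization and (C3) bound each of $F_0,F_0',F_0''$ at some point of $I_0$, and hence on all of $I_0$.

Pull back a sufficiently fine uniform overlapping cover under $t\mapsto\operatorname{arsinh}(t/m)$. This gives a cover of $I_0$ by intervals $I_j\subset I_0$, $j\ge1$, of lengths $r_j$, with the following properties.

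- We have $r_j\sim\sigma$ on $I_j$, and $2r_j\le\rho$ on $E\cap I_j$.
- Each $I_j$ meets boundedly many of the others.
- Any $s,t\in I_0$ either lie in a common $I_j$ or satisfy $|s-t|\gtrsim\sigma(s)+\sigma(t)$.
- There is a subordinate partition of unity $\chi_j$ with $|\chi_j^{(i)}|\lesssim r_j^{-i}$ for $i\le4$.

Suppose $\#(E\cap I_j)\ge4$. By (C4) and (C5), Lemma 7 applies with $\varepsilon=(m/r_j)^\alpha$ to a constant multiple of $x\mapsto r_j^{-2-\alpha}f(\inf I_j+r_jx)$. We obtain $F_j=A_j+B_j$ on $I_j$, equal to $f$ on $E\cap I_j$, with
$$|A_j'''|\lesssim r_j^{\alpha-1},\quad[A_j''']_\alpha\lesssim1/r_j,\quad[B_j'']_\alpha\lesssim(m/r_j)^\alpha,\quad|B_j''|\lesssim m^\alpha .$$
The last bound is arranged by moving a quadratic from $B_j$ to $A_j$.

If $\#(E\cap I_j)\le3$, let $B_j=0$. Let $F_j=A_j$ be the quadratic interpolating $F_0$ at three points of $I_j$ that include $E\cap I_j$.

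In both cases $D_j=F_j-F_0$ has three zeros in $I_j$, and $[D_j'']_\alpha\lesssim1$. By Rolle's theorem, $|D_j^{(i)}|\lesssim r_j^{2+\alpha-i}$ for $i\le2$.

Set
$$F=\sum\chi_jF_j,\qquad b=\sum\chi_jB_j'',\qquad a=F''-b .$$
Then $F$ extends $f$, and $|F|+|F'|\lesssim1$. Let $c$ be any value taken by $F_0''$ on $I_k$. On $I_k$ we have
$$a-c=\sum_j\big(\chi_j(A_j''-c)+2\chi_j'D_j'+\chi_j''D_j\big).$$
For the intervals $I_j$ that meet $I_k$, we have $A_j''-c=D_j''-B_j''+F_0''-c=O(r_k^\alpha)$. Hence, on $I_k$,
$$|a-F_0''|\lesssim r_k^\alpha,\quad|a'|\lesssim r_k^{\alpha-1},\quad[a']_\alpha\lesssim1/r_k,\quad|b|\lesssim m^\alpha,\quad[b]_\alpha\lesssim(m/r_k)^\alpha .$$

These bounds give (11) for pairs of points in a common $I_k$. For all other pairs $|s-t|\gtrsim\sigma(s)+\sigma(t)$. Then (11) follows from $[F_0'']_\alpha\lesssim1$, $|a-F_0''|+|ta'|\lesssim\sigma^\alpha$ and $|b|\lesssim m^\alpha$. ∎

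The extension must also keep $|\rho'|$ quantitatively below $1$. Define
$$\mathcal P[F]=F-tF'-m^2F'^2/4 .$$
If $\rho^2=t^2+m^2F$, then
$$\rho^2=(t+m^2F'/2)^2+m^2\mathcal P[F],\qquad\rho^2(1-\rho'^2)=m^2\mathcal P[F].\tag{12}$$

**Lemma 9.** *The function $f$ has a good extension $\tilde F$ with $\mathcal P[\tilde F]\ge1/(2\Lambda)$ on $\operatorname{conv}E$.*

*Proof.* Let $F$ be given by Lemma 8. A *gap* is the interval between two consecutive points $s<t$ of $E$. Its *secant* $\ell$ is the affine function agreeing with $f$ at $s$ and $t$. Secants have bounded coefficients, and
$$\mathcal P[\ell]\equiv\mu(s,t)/m^2\ge1/\Lambda .$$
As a function of $(F,F')$, the expression $\mathcal P$ is concave, and it is Lipschitz on bounded sets.

Let $0<\eta<1$. The constants $C$ below do not depend on $\eta$. Remove from $\operatorname{conv}E$ the open gaps longer than $\eta$. This leaves at most $1+\pi/\eta$ components $Z$.

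If $Z$ is a point, let $F_Z$ be the secant of an adjacent gap. Otherwise let $F_Z=F$. Within $\eta$ of a gap of length at most $\eta$, the function $F$ is $C\eta$-close in $C^1$ to the secant of that gap. So in both cases $\mathcal P[F_Z]\ge1/\Lambda-C\eta$ within $\eta$ of $Z$.

Choose a smooth function $\zeta:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\eta/3,\infty)$, and satisfies $|u\zeta'(u)|\le\eta$. This is possible because $\int_0^1du/u$ diverges.

Put $\tilde F=F_Z$ on each $Z$. Outside $\operatorname{conv}E$, use the function $F_Z$ of the nearest component. On a long gap $(s,t)$ with secant $\ell$, where $s\in Z$ and $t\in Z'$, put
$$\tilde F(u)=\ell(u)+\zeta(u-s)(F_Z-\ell)(u)+\zeta(t-u)(F_{Z'}-\ell)(u).$$

Since $F_Z(s)=\ell(s)$, we have $|\zeta'(u-s)(F_Z-\ell)(u)|\le C\eta$, and likewise at $t$. So, up to an error $C\eta$, the pair $(\tilde F,\tilde F')$ is a convex combination of pairs at which $\mathcal P\ge1/\Lambda-C\eta$. By concavity, $\mathcal P[\tilde F]\ge1/\Lambda-C\eta$ on $\operatorname{conv}E$.

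Fix $\eta\sim1$ so that this is at least $1/(2\Lambda)$. Then $\tilde F$ is a sum of boundedly many good functions multiplied by cutoffs with bounded $C^4$ norms. Hence it is good. ∎

## 6. Constructing the surface

Let $F$ be the extension from Lemma 9.

**Step 1: smoothing.** Convolve $F$ with a standard mollifier $\psi$ of width less than $\min(m,1)/2$. The bounds (11) persist uniformly on $[-11/2,11/2]$. For $ta'$ this follows from
$$t(a*\psi)'=(ta')*\psi+a*(t\psi)',\qquad\|(t\psi)'\|_{L^1}\lesssim1 .$$
The mollifications converge to $F$ in $C^1$. By Lemma 4, it is therefore enough to treat smooth $F$, and to realize $\rho=\sqrt{t^2+m^2F}$ on $\operatorname{conv}E$ on a smooth surface in $\mathcal M_2(H)$ with $H\lesssim1$.

Choose an open interval $I$ with $\operatorname{conv}E\subset I\subset(-5,5)$ on which $\mathcal P=\mathcal P[F]\ge1/(4\Lambda)$. By (12), $\rho\sim\sigma$ and $\sqrt{1-\rho'^2}\sim m/\sigma$ on $I$. Put $q=F''/(2\mathcal P)$. Differentiating $\rho^2$ twice and using (12) gives
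$$\rho''=(1/\rho+\rho q)(1-\rho'^2).\tag{13}$$

Since $\mathcal P'=-(t+m^2F'/2)F''$, the function $\mathcal P$ is bounded in $C^{1,\alpha}$. So $1/(2\mathcal P)$ agrees on $I$ with a smooth function of bounded $C^{1,\alpha}$ norm supported in $(-11/2,11/2)$. It follows that $q=a+b$ on $I$, where $a,b$ are smooth compactly supported functions on $\mathbb R$ satisfying (11).

**Step 2: extending $q$ off the curve.** Let $\tau(t)=\int_0^tm\sigma^{-2}$, so that $|\tau|<1$. For $r\ge0$ and $t\in I$, regard $(r,\tau(t))$ as polar coordinates on a Euclidean sector. Call a function $Q(r,t)$ **regular** if $\|Q\|_\alpha+\|r\partial_rQ\|_\alpha\lesssim1$ on this sector.

Fix $\chi\in C_c^\infty((1/2,2))$ with $\chi(1)=1$, and set
$$Q_1(r,t)=a\big(rt/\rho(t)\big)+b(t)\,\chi\big(r/\rho(t)\big).$$
Then $Q_1(\rho(t),t)=q(t)$. We check that $Q_1$ is regular.

For the first term, the function $\xi=rt/\rho(t)$ has bounded Lipschitz constant on the sector. Indeed, $|t|/\rho\lesssim1$ and
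$$|(t/\rho)'|=m^2|F-tF'/2|/\rho^3\lesssim\tau' .$$
Also $r\partial_r(a(\xi))=\xi a'(\xi)$. So $a(\xi)$ is regular by (11).

Let $V$ be the second term. In the radial direction,
$$|V(r,t)-V(r',t)|\lesssim m^\alpha\big(|r-r'|/\rho(t)\big)^\alpha\lesssim|r-r'|^\alpha .$$
To compare $V(r,s)$ with $V(r,t)$, we may assume that $V(r,t)\ne0$. Then $r\sim\sigma(t)$, and (11) gives
$$|V(r,s)-V(r,t)|\lesssim\big(m\min\{1,|s-t|/\sigma(t)\}\big)^\alpha\lesssim\big(r|\tau(s)-\tau(t)|\big)^\alpha .$$
The function $r\partial_rV$ has the same form as $V$, with $u\chi'(u)$ in place of $\chi(u)$. So $V$ is regular too.

Next fix a smooth function $\beta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\delta=\frac12\inf_I\rho\gtrsim m$ and $R=1+\sup_I\rho\lesssim1$. For a constant $\lambda\ge0$ to be chosen, put
$$Q=\beta(r/R)\,Q_1-\beta(r/\delta)\big(Q_1-a(0)\big)+\lambda\,\beta(r/\delta).$$
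This function is constant for $r\le\delta$ and zero for $r\ge2R$. It still satisfies $Q(\rho(t),t)=q(t)$.

Both $Q_1-a(0)$ and $r\partial_rQ_1$ are $O(r^\alpha)$, so the second term is regular uniformly in $\delta$. Thus $Q$ is regular if $\lambda=0$. It is also regular if $\lambda\lesssim1$ and $\delta\gtrsim1$.

**Step 3: the angle.** Define $G$, and define $\phi$ up to an additive constant, by
$$G(r,t)=r\exp\int_0^ruQ(u,t)\,du,\qquad\phi'(t)=\frac{\sqrt{1-\rho'(t)^2}}{G(\rho(t),t)} .$$
In both of the cases just mentioned, $G\sim r$ and $\phi'\sim m/\sigma^2=\tau'$.

We now arrange that $\phi(I)$ has length at most $3\pi/2$. First take $\lambda=0$. Then $G_r=1+O(r^2)$, so (13) gives
$$(\arcsin\rho')'=G_r\,\phi'=\phi'+O(m).$$
Hence $|\phi(I)|\le\pi+C_0m$ with $C_0\lesssim1$. If $C_0m\le\pi/2$, keep $\lambda=0$. Otherwise $\delta\gtrsim m\gtrsim1$. Introducing $\lambda$ multiplies $\phi'$ by the constant $\exp\big(-\lambda\delta^2\int_0^\infty u\beta(u)\,du\big)$, so some $\lambda\lesssim1$ suffices.

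**Step 4: the complete metric.** There is a smooth 3-Lipschitz map $\Theta:\mathbb R/2\pi\mathbb Z\to\phi(I)$ that is the identity on $\phi(\operatorname{conv}E)$. To construct it, take the identity on a slightly larger compact subinterval of $\phi(I)$, return linearly along the complementary arc, and mollify with an even kernel.

In polar coordinates on $\mathbb R^2$, put
$$\hat Q(r,\theta)=Q\big(r,\phi^{-1}(\Theta(\theta))\big),\qquad\hat G=r\exp\int_0^ru\,\hat Q(u,\theta)\,du,\qquad g=dr^2+\hat G^2d\theta^2 .$$
Since $\phi'\sim\tau'$, we have $\|\hat Q\|_\alpha+\|r\partial_r\hat Q\|_\alpha\lesssim1$ on the Euclidean plane.

Near the origin $\hat G=re^{cr^2}$ for a constant $c$, so $g$ is smooth. Since $\hat G\sim r$, the metric is uniformly bi-Lipschitz to the Euclidean one, and in particular complete. Its curvature is
$$K=-\hat G_{rr}/\hat G=-\big(3\hat Q+r\partial_r\hat Q+r^2\hat Q^2\big).$$
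As $\hat Q$ vanishes for $r\ge2R$, we get $\|K\|_\alpha\lesssim1$. By (I), $\operatorname{inj}\gtrsim1$. Thus $(\mathbb R^2,g)\in\mathcal M_2(H)$ with $H\lesssim1$.

The distance from the origin is $r$, and $\hat G_r/\hat G=1/r+r\hat Q$. By (13) and (G), the curve $(\rho,\phi)$ is a unit-speed geodesic on $\operatorname{conv}E$. This proves Theorem 3(i). ∎

## 7. Proof of Theorem 1

Constants depend only on $n$. The two-point samples show that $\rho$ is 1-Lipschitz.

**Finite sets.** Let $E$ be finite with $d_E<\pi$. If $\#E\le2$, the realizing geodesic is minimizing on $\operatorname{conv}E$. So the triangle inequalities hold and the Euclidean plane realizes $\rho$. Assume now that $\#E\ge3$.

For each $S\subset E$ with $3\le\#S\le5$, fix a realization of $\rho|_S$. Let $m_S$ be the number that Proposition 5 gives on $\operatorname{conv}S$. Each such $S$ contains a pair of points at distance at most $\pi/2$, and any two such pairs lie in a common $S$. By (3), all the $m_S$ are comparable.

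If they vanish, then $v$ is affine and $\rho=|t-t_0|$ on $E$, which the plane realizes. Otherwise let $m$ be one of them. Then (C3)–(C5) hold on $E$ with $\Lambda\lesssim1$, and (C2) holds for gaps of length at most $\pi/2$.

There is at most one longer gap $(s,t)$. If there is one, add its midpoint $u$ to $E$, and define $\rho(u)$ by the realization of some $S$ containing $s$ and $t$. Proposition 5 gives $0<\rho(u)\le\pi/2$, condition (C2) for the two new gaps, and $|v[\{s,u,t\}]|\lesssim m^2$.

We check that the other conditions persist. Let $w$ be $v$ minus its secant at $s,t$. Then $|w|\lesssim m^2$ on $E\cup\{u\}$, and (C3) gives $|w[\{x,y\}]|\lesssim m^2$ for $x,y\in E$. Since $\operatorname{dist}(u,E)>\pi/4$, all second and third divided differences of $v$ that involve $u$ are $O(m^2)$. So (C3) and (C4) persist. Condition (C5) imposes nothing on a set $U$ containing $u$, because $2d_U>\pi/2\ge r_U$.

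By Theorem 3(i), $\rho$ is a limit of functions realized on smooth surfaces in $\mathcal M_2(C_n)$, and is $(2,C_n)$-realizable. We may take $C_n\ge1$.

**Infinite sets.** Suppose that any two points of $E$ are less than $\pi$ apart. Choose finite sets $E_1\subset E_2\subset\cdots$ whose union is dense in $E$. Realize $\rho|_{E_j}$ to within $1/j$ on a smooth surface in $\mathcal M_2(C_n)$. Lemma 4 and continuity then give a realization on $E$. This also covers intervals of length at most $\pi$, by passing to the interior.

**Long intervals.** Let $E$ be an interval of length greater than $\pi$. By the three-point samples, $y=\cos\rho\ge0$ satisfies (2) whenever $t-s<\pi$.

Choose $s$ with $s$ and $s+\pi$ interior to $E$. Take $u=s+\pi/2$ and let $t\uparrow s+\pi$ in (2). This gives $y(s)=0$. Inequality (2) also shows that $y$ vanishes near each of its interior zeros. Hence $y\equiv0$, that is, $\rho\equiv\pi/2$. The pole and equator of the unit sphere realize this function. ∎

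## 8. Proof of Theorem 2

### (a) Four points do not suffice

Choose $\lambda>0$ with $3\lambda\le\min(R,H^{-1/2})$. Constants here may depend on $\lambda$, $H$ and $n$. Let $I=(\lambda,2\lambda)$ and $c=3\lambda/2$. For small $\varepsilon>0$ and $0<m\le\lambda$, put
$$F(t)=1+\varepsilon|t-c|^3,\qquad\rho_m(t)=\sqrt{t^2+m^2F(t)}\le3\lambda\qquad(t\in I).$$

*Four-point samples are realizable.* Let $S\subset I$ have four points, and let $F_S$ be the cubic interpolating $F$ on $S$. The divided differences of $|t-c|^3$ of order at most three are bounded on $I$. So, by Newton's formula, the coefficients of $F_S-1$ are $O(\varepsilon)$, uniformly in $S$.

On $[\lambda/2,3\lambda]$ let $\rho_S=\sqrt{t^2+m^2F_S}$. For small $\varepsilon$ we have $\rho_S'\gtrsim1$ and $\|\rho_S\|_{C^3}\lesssim1$, and $\mathcal P[F_S]=1+O(\varepsilon)$ in $C^3$. All these bounds are uniform in $m$ and $S$.

Fix a cutoff $\chi\in C_c^\infty((\lambda/2,3\lambda))$ equal to $1$ on $I$. Define $G$ by
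$$G(\rho_S(t))=\rho_S(t)\Big(1+\chi(t)\big(\mathcal P[F_S](t)^{-1/2}-1\big)\Big),$$
and by $G(r)=r$ for all other $r$. By (12), $G(\rho_S)\sqrt{1-\rho_S'^2}=m$ on $I$. Differentiating gives $\rho_S''=(G'/G)(1-\rho_S'^2)$. So, by (G), the metric $dr^2+G(r)^2d\theta^2$ realizes $\rho_S$ on $I$, and hence realizes $\rho_m|_S$.

This metric is $O(\varepsilon)$-close to the Euclidean metric in $C^3$. Thus $K$ and $\nabla K$ are $O(\varepsilon)$. Its unit-speed geodesics have Euclidean acceleration $O(\varepsilon)$, so for small $\varepsilon$ there are no loops shorter than $2\pi$. By (I), we can fix $\varepsilon>0$, independent of $m$ and $S$, so that the surface lies in $\mathcal M_2(1)$.

*The whole function is not realizable for small $m$.* Suppose that $\rho_m$ is $(n,H)$-realizable for arbitrarily small $m$. Multiply all lengths by $\sqrt H$ and apply Proposition 5 on a compact neighbourhood of $c$. Since $\mu(s,t)=m^2(1+O(\varepsilon))$, the parameter it provides is comparable to $m$.

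For small $h>0$, take
$$S=c+h\{-2,-1,0,1\},\qquad S'=c+h\{-1,0,1,2\}.$$
Then $F[S]=-2\varepsilon/3$ and $F[S']=2\varepsilon/3$. So (C5) gives
$$4\varepsilon/3\lesssim h^\alpha+m^\alpha h^{\alpha-1}.$$
Letting $m\to0$ and then $h\to0$ gives a contradiction. ∎

### (b) No number of points suffices beyond $\pi/2$

Fix $a>1$ with $\pi a/2<R$.

*Small periodic perturbations are realizable.* We claim that there is $\delta\in(0,1)$ with the following property. If $|L-2\pi a|\le\delta$, and $w$ is smooth and $L$-periodic with $\|w\|_{C^5}\le\delta$, then $\rho=\pi a/2+w$ is $(2,1)$-realizable.

The round sphere of radius $a$ has the metric $dr^2+G_0(r)^2dt^2$, where $t\in\mathbb R/L\mathbb Z$ and $G_0=(2\pi a/L)\sin(r/a)$. Fix $\chi\in C_c^\infty((0,\pi a))$ equal to $1$ near $\pi a/2$. Replace $G_0$ by
$$G(r,t)=G_0(r)+\chi(r)\big(c_0(t)+c_1(t)(r-\rho(t))\big),$$
where
$$c_0=\sqrt{1-\rho'^2}-G_0(\rho),\qquad c_1=\frac{\rho''}{\sqrt{1-\rho'^2}}-G_0'(\rho).$$

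Both $c_0$ and $c_1$ are $O(\delta)$ in $C^3$. So for small $\delta$ we have $0<K\le1$ and $[K]_\alpha\le1$. By (I), the new sphere lies in $\mathcal M_2(1)$. The coordinate $r$ is the distance from a pole, and $t\mapsto(\rho(t),t)$ is a unit-speed geodesic by (G). This proves the claim.

*Every sufficiently small perturbation passes the $k$-point test.* Let $w$ be any smooth function on $\mathbb R$, and let $S\subset\mathbb R$ have at most $k$ points. The allowed values of $1/L$ form an interval, of length $\ell$ say. For $d\ge1$ and $0<\eta<1/2$, the values with $\operatorname{dist}(d/L,\mathbb Z)<\eta$ have measure at most $2\eta(\ell+2)$.

Fix $\eta$ with $2k^2\eta(\ell+2)<\ell$. Then some allowed $L$ satisfies
$$\operatorname{dist}(s-s',L\mathbb Z)\ge\eta\qquad\text{for all }s,s'\in S\text{ with }|s-s'|\ge1 .$$
Take a partition of unity on $\mathbb R/L\mathbb Z$ subordinate to arcs of length $\eta/2$. The points of $S$ that project into a given arc are less than $1$ apart, so they lie in a single lift of that arc. Use $w$ on that lift, or on any lift if there are no such points, and glue.

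This produces an $L$-periodic function $w_S$ that equals $w$ on $S$ and satisfies $\|w_S\|_{C^5}\le C(k,a)\|w\|_{C^5}$. Hence, if $\|w\|_{C^5}\le\delta/C(k,a)$, every restriction of $\pi a/2+w$ to at most $k$ points is $(2,1)$-realizable.

*A dimension obstruction.* Choose rationally independent numbers $\nu_1,\dots,\nu_{2n}>0$, and put
$$\rho(t)=\frac{\pi a}2+\varepsilon\sum_{j=1}^{2n}\cos\nu_jt .$$
Take $\varepsilon>0$ so small that $0<\rho\le R$ and all $k$-point tests are passed.

By Kronecker's theorem, the translates $\rho(s+\cdot)|_{[0,1]}$ are dense in a $2n$-dimensional torus, smoothly embedded in a finite-dimensional subspace of $C[0,1]$. So there is $c>0$ such that, for all small $h$, at least $ch^{-2n}$ of these translates are $h$-separated in the supremum norm.

Now let $M\in\mathcal M_n(H)$ and $p\in M$. Take $x,e\in T_pM$ with $|x|\le R$ and $|e|=1$. Let $\gamma_{x,e}$ be the geodesic starting at $\exp_px$ whose initial velocity is the radial parallel transport of $e$.

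The formulas (6) hold for all $x$ in the pulled-back tangent bundle, and they bound $J_x$ and $\Gamma_x$ by $C(n,H,R)$. Varying $(x,e)$ therefore produces Jacobi fields along $\gamma_{x,e}$ with bounded initial data. It follows that
$$(x,e)\longmapsto d(p,\gamma_{x,e}(\cdot))\in C[0,1]$$
is $C(n,H,R)$-Lipschitz. Its domain has dimension $2n-1$. So, for $h<1$, an $h$-separated subset of its image has at most $C'(n,H,R)\,h^{1-2n}$ elements.

Choose $h$ so small that $ch^{-2n}>C'h^{1-2n}$. Let $I$ be a bounded open interval containing $[s,s+1]$ for each of the finitely many separated translates. If $\rho|_I$ were realized in $M$ with base point $p$, then by the Hopf–Rinow theorem all these translates would lie in the image of the map above. This is impossible, so $\rho|_I$ is not $(n,H)$-realizable. ∎
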